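\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\def\M{{\mathsf M}}
\def\fM{{\mathfrak M}}
\def\e{{\mathcal E}}
\def\f{{\mathcal F}}
\def\O{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\nch{{\mathsf{ch}}}
\def\bD{{\overline\Delta}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmstar}{Theorem 1$^*$}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Product identities for semistable objects]{Product identities on moduli spaces of semistable objects over a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barros, Flapan, Marian and Silversmith conjectured a system of Chow relations for smooth moduli spaces of sheaves on a $K3$ surface, and proved it for Hilbert schemes of points. We extend the relations to Mukai vectors that need not be primitive, where the moduli spaces are singular and usually have no symplectic resolution, and we prove them in this generality. We also prove an optimal version for arbitrary cycles, valid for every Mukai vector and with no genericity assumption on the stability condition. In particular, O'Grady's modified diagonal vanishes on every irreducible component of every such moduli space.
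\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective $K3$ surface. Beauville and Voisin \cite{BV} found that all points on rational curves in $X$ have the same Chow class $c_X$, and that this class controls the small diagonal. With $\bD=\Delta-X\times c_X$, their relation reads
$$\bD_{01}\cdot\bD_{02}\cdot\bD_{03}=0\quad\text{in } CH_2(X\times X^3).$$
O'Grady \cite{OG2} conjectured an analogue for every hyperk\"ahler variety of dimension $m$, namely the vanishing of the modified diagonal $\Gamma^{m+1}$. Chow groups have rational coefficients throughout.

For moduli spaces, Barros, Flapan, Marian and Silversmith \cite{BFMS} made a more precise prediction. Let $\M=\M_\sigma(v)$ be the moduli space of semistable objects with Mukai vector $v$, for a stability condition $\sigma$ in Bridgeland's component $\Stab^\dagger(X)$. This includes the Gieseker moduli spaces. Suppose first that $v$ is primitive and $\sigma$ is $v$-generic, so that $\M$ is smooth of dimension $m=v^2+2$. Call an object \emph{special} if its second Chern class is a multiple of $c_X$. Let $c_\M$ be the class of a special object of $\M$, and let $\overline\f$ be the universal family minus that object. Conjecture 1 of \cite{BFMS} states that
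\begin{equation}\label{main}
\alpha\cdot\ch_{i_1}(\overline\f_1)\cdots\ch_{i_\ell}(\overline\f_\ell)=0\quad\text{in } CH_\star(\M\times X^\ell)
\end{equation}
whenever $\alpha$ is tautological of codimension $d$ and $d+\ell>m$. It is shown there to be equivalent to
\begin{equation}\label{diagform}
\alpha\cdot\bD_{01}\cdots\bD_{0\ell}=0\quad\text{in } CH_\star(\M\times\M^\ell),\qquad \bD=\Delta-\M\times c_\M.
\end{equation}

The main theorem of \cite{BFMS} is the case $\M=X^{[n]}$. That case also follows from \cite{NOY}, and the modified diagonal of $X^{[n]}$ was treated earlier in \cite{V2}. For other smooth moduli spaces, zero-cycles are studied in \cite{OG1,SYZ,MZ,Vi,LZ}, and tautological intersection numbers are reduced to those of $X^{[n]}$ in \cite{Ob}.

This paper removes the assumption that $v$ is primitive. We work under the hypothesis
\begin{equation}\tag{$*$}\label{hyp}
\sigma\text{ is $v$-generic, and either $v^2>0$ or $v$ is primitive with $v^2=0$.}
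\end{equation}
If $v$ is not primitive, $\M$ is singular. It has a symplectic resolution only in O'Grady's ten-dimensional case \cite{KLS}. There is no universal family and no intersection product, so the two identities must first be given a meaning.

For \eqref{diagform} this is easy. Given a variety $V$, a point $c\in V$ and a class $\alpha\in CH_\star(V)$, put
\begin{equation}\label{defprod}
\alpha\cdot\bD_{01}\cdots\bD_{0\ell}=\sum_{S\subset\{1,\dots,\ell\}}(-1)^{\ell-|S|}\,\delta_{S\star}\alpha\ \in\ CH_\star(V\times V^\ell).
\end{equation}
Here $\delta_S(x)$ has coordinate $x$ in the positions $\{0\}\cup S$ and $c$ in the others.

For \eqref{main}, we call a tautological expression in the normalized Chern character $\nch(\f)$ a \emph{descendent}. A descendent $\Psi$ defines a class on the stable locus. In Section \ref{sec:taut} we construct a canonical extension $\Psi\cap[\M]$ of this class to $\M$. These extensions, together with their analogues on the singular strata, span the tautological group $R_\star(\M)$. It contains the class of every stratum closure and is stable under determinant line bundles. For primitive $v$ it is the tautological ring of \cite{BFMS}.

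\begin{theorem}\label{thm1}
Assume \eqref{hyp}. All special objects of $\M$ have the same class $c_\M\in CH_0(\M)$, and the following identities hold.
\begin{enumerate}[label=(\roman*)]
\item If $\Psi$ is a descendent of codimension $d$ and $d+\ell>m$, then
$$\big(\Psi\cdot\nch_{i_1}(\overline\f_1)\cdots\nch_{i_\ell}(\overline\f_\ell)\big)\cap[\M]=0\quad\text{in } CH_\star(\M\times X^\ell)$$
for all $i_1,\dots,i_\ell\ge0$.
\item If $\alpha\in R_k(\M)$ and $\ell>k$, then $\alpha\cdot\bD_{01}\cdots\bD_{0\ell}=0$.
\end{enumerate}
\end{theorem}

The primitive case is Conjecture 1 of \cite{BFMS}. Their stronger Conjecture 1$^*$ is the primitive case of Theorem 1$^*$ below. Taking $k=0$ and $\ell=1$ in (ii) gives

\begin{corollary}
Under \eqref{hyp}, we have $R_0(\M)=\mathbb Q\cdot c_\M$.
\end{corollary}

The second theorem puts no condition on the cycle, the Mukai vector or the stability condition.

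\begin{theorem}\label{thm2}
Let $v$ be any Mukai vector and let $\sigma\in\Stab^\dagger(X)$. Let $V$ be an irreducible component of $\M_\sigma(v)$. There is a special object $c\in V$ such that, for every $\alpha\in CH_k(V)$,
$$\alpha\cdot\bD_{01}\cdots\bD_{0\ell}=0\qquad\text{whenever}\quad 2\ell>\dim V+k.$$
\end{theorem}

Take $\alpha=[V]$ and forget the zeroth factor. This gives O'Grady's relation.

\begin{corollary}
If $V$ has dimension $m>0$, then $\Gamma^{m+1}(V,c)=0$ in $CH_m(V^{m+1})$.
\end{corollary}

The range in Theorem \ref{thm1}(ii) is optimal for every $\M$. The range in Theorem \ref{thm2} is optimal already for each smooth moduli space. In terms of the filtration $\mathsf S_\bullet$ on $CH^d(\M)$ defined in \cite{BFMS}, Theorem \ref{thm2} says that the filtration ends at step $\lfloor d/2\rfloor$. The bound predicted there was $d$.

The proof replaces $\M$ by a projective scheme $Q$ of framed objects, which is generically a projective bundle over $\M$. For a suitable framing, $Q$ embeds as a degeneracy locus in a birational model $Y$ of a large Hilbert scheme. This reduces descendent integrals on $\M$ to integrals on $Y$. The self-intersection formula in $Y$ then yields a substitute, on the singular space $\M$, for Markman's formula \cite{M} for the diagonal.

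Several ideas are borrowed. Framed objects are used to define invariants of semistable loci by Mochizuki \cite{Mo} and Joyce \cite{J}, who also compare framings by localization. The vanishing of reduced classes with a second trivial obstruction is familiar from \cite{MPT}. The self-intersection computation is modelled on Nakajima's \cite{N}, and B\"ulles \cite{Bu} used Markman's formula to factor cycles through powers of $X$.

The argument depends on the surface $X$. It does not prove O'Grady's conjecture for general projective deformations of $\M$, nor the injectivity statement of \cite[Conjecture 2]{BFMS}.

Section \ref{sec:taut} constructs the tautological classes. Theorem \ref{thm1} is proved in Section \ref{sec:proof}, and Theorem \ref{thm2} in Section \ref{sec:filt}.

\section{Tautological classes and framed objects}\label{sec:taut}

\subsection{The moduli stacks}\label{stacks}

Write $\sigma=(Z,\mathcal P)$. The kernel of $Z$ is negative definite for the Mukai pairing \cite{Br}. The stack $\fM=\fM_\sigma(v)$ of semistable objects with vector $v$ and fixed phase $\phi$ has finite type, and it has a proper good moduli space $\M$ \cite{T,AHLH}. Subobjects are always taken in the abelian category $\mathcal P(\phi)$. The space of subobjects with a given Mukai vector is proper over $\fM$ \cite{AHLH}.

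Under \eqref{hyp} we use the following facts \cite{BM1,BM2,KLS,MYY}.
\begin{itemize}
\item The space $\M$ is an irreducible projective variety of dimension $m=v^2+2$. It carries an ample determinant line bundle, and its stable locus $\M^s$ is smooth and dense.
\item The stack $\fM$ depends only on the chamber of $\sigma$ and has dimension $m-1$.
\item Subobjects of objects of $\fM$ have Mukai vectors proportional to $v$.
\end{itemize}

For any $\sigma$, the derived enhancement of $\fM$ is quasi-smooth, with tangent complex $\RHom(F,F)[1]$ at $F$. By \cite{STV}, the determinant defines a function $\mu$ of cohomological degree $-1$ on it. The differential of $\mu$ is the trace
$$\Ext^2(F,F)\to H^2(\O_X),$$
which is surjective. So the derived zero locus $\fM^{\rm red}$ of $\mu$ is quasi-smooth of virtual dimension $v^2+1$. Under \eqref{hyp} this is the actual dimension. Then $\fM^{\rm red}=\fM$ is a local complete intersection, and its tangent complex has $K$-class
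\begin{equation}\label{tangent}
\O-\RHom_\pi(\f,\f).
\end{equation}
Here and below, $\pi$ is a projection that forgets factors of $X$, and $\rho$ is a projection to a power of $X$.

\subsection{Descendents and weights}

Let $R^\star(X^k)\subset CH^\star(X^k)$ be generated by the pullbacks of divisors, of $c_X$ and of $\Delta$. By the relations of \cite{BV}, it is spanned by exterior products of $[X]$, divisors, $c_X$ and $\Delta$, with each factor of $X^k$ used exactly once; see \cite{V1}. In particular these rings are preserved by pushforward along projections.

For any schemes $T,T'$ of finite type, classes $\alpha\in CH_\star(T\times X^r)$ and $\gamma\in CH_\star(X^r\times T')$ can be composed over the smooth projective variety $X^r$. We write $\alpha*\gamma\in CH_\star(T\times T')$ for the result.

On $CH_\star(T\times X)$ there are orthogonal projectors
$$\varpi_0(\alpha)=\pi_\star(\alpha\cdot c_X)\times[X],\qquad \varpi_2(\alpha)=\pi_\star(\alpha)\times c_X,\qquad \varpi_1=1-\varpi_0-\varpi_2.$$
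Let $T$ be equidimensional. A class of codimension $e$ on $T\times X^k$ in the image of $\varpi_{a_1}\otimes\cdots\otimes\varpi_{a_k}$ is said to have \emph{weight} $e-\sum a_s$. Every class decomposes uniquely by weight. The spanning set above shows that
\begin{equation}\label{weightzero}
\text{every class in $R^\star(X^k)$ has weight zero.}
\end{equation}

Let $\mathsf v\in R^\star(X)$ be the Chern character of a special object with vector $v$. Choose $a\in R^\star(X)$ with $\deg(a\cdot\mathsf v)=1$. For a family $\f$ of objects with vector $v$ over $T$, define operational classes
$$\lambda=[\pi_\star(a\cdot\ch\f)]_1,\qquad \nch(\f)=e^{-\lambda}\ch(\f),\qquad \nch(\overline\f)=\nch(\f)-\rho^\star\mathsf v.$$
Twisting $\f$ by a line bundle $L$ on $T$ adds $c_1(L)$ to $\lambda$ and leaves $\nch(\f)$ unchanged. For primitive $v$, every normalization of the universal Chern character arises from some $a$, because the Mukai map $v^\perp\to NS(\M)$ is surjective.

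The class $\nch_0(\overline\f)$ vanishes. The class $\nch_1(\overline\f)$ comes from $T$, since $\operatorname{Pic}X$ is discrete. Also $\pi_\star\nch_2(\overline\f)=0$. Therefore
\begin{equation}\label{positive}
\varpi_j\,\nch_i(\overline\f)=0\qquad\text{for } j\ge i.
\end{equation}
Thus multiplication by $\nch_i(\overline\f)$ on a new factor of $X$ raises weights by at least one.

For a possibly empty sequence $I=(i_1,\dots,i_r)$, write
$$\nch_I=\nch_{i_1}(\overline\f_1)\cdots\nch_{i_r}(\overline\f_r)\quad\text{on } T\times X^r.$$

\begin{definition}
A \emph{descendent with $k$ markings} is a finite sum of expressions $\nch_I*\beta$ with $\beta\in R^\star(X^r\times X^k)$. It assigns an operational class on $T\times X^k$ to each family over $T$.
\end{definition}

Descendents form a ring, which is stable under the projectors $\varpi_j$. In Theorem \ref{thm1}(i), the descendent $\Psi$ has no markings. An expression of the same kind in the unnormalized classes $\ch_i(\f)$ is a polynomial in $\lambda$ whose coefficients are descendents.

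\subsection{Framed objects}

From now until Section \ref{sec:filt} we assume \eqref{hyp}.

\begin{definition}
A \emph{frame} is an object $A\in D^b(X)$ such that $\RHom(A,F)$ is nonzero and concentrated in degree zero for all $F\in\fM$. Its \emph{rank} is $\chi=\chi(A,F)$. We write $Q_A$ for the stack of pairs $(F,\,s\colon A\to F)$ with $F\in\fM$ such that $s$ factors through no proper subobject of $F$.
\end{definition}

For Gieseker moduli spaces, a sufficiently negative line bundle is a frame. Frames are constructed in general in Section \ref{embedding}. If $F'\subset F$, then $F'\oplus F/F'$ also lies in $\fM$. Hence $\Hom(A,-)$ is exact and nonzero on the nonzero subquotients of $F$.

\begin{lemma}\label{framed}
The stack $Q_A$ is a projective scheme, and it is a local complete intersection of dimension $m+\chi-1$. The map $p\colon Q_A\to\M$ is a $\mathbb P^{\chi-1}$-fibration over $\M^s$, and $\lambda$ restricts to the hyperplane class on these fibers.
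\end{lemma}

\begin{proof}
Consider the total space of the vector bundle $\mathcal V=\RHom_\pi(A,\f)$ over $\fM$. It is a local complete intersection of dimension $m+\chi-1$. Scalar automorphisms act on $\mathcal V$ with weight one, so its good moduli space is again $\M$.

Apply geometric invariant theory relative to $\M$, with the linearization given by $\det\mathcal V$; see \cite{HL1}. The Hilbert--Mumford criterion tests $(F,s)$ against decreasing filtrations $F^{\ge j}$ such that $s$ factors through $F^{\ge0}$. It requires
$$\textstyle\sum_j j\,\chi(A,\operatorname{gr}^jF)\ge0.$$
If $s$ factors through a proper subobject, a filtration with weights $0$ and $-1$ violates the inequality. Otherwise $F^{\ge0}=F$ and the inequality holds. So $Q_A$ is the semistable locus, and its good moduli space is projective over $\M$.

If an automorphism $g$ fixes $s$, then $s$ factors through $\ker(g-1)$, so $g=1$. Thus $Q_A$ is its own good moduli space. The fiber over a stable $F$ is $\mathbb P\Hom(A,F)$, with universal object $F\boxtimes\O(1)$.
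\end{proof}

Descendents on $Q_A$ are usually not pulled back from $\M$, and $p$ is not flat. Nevertheless, the usual pushforward formula for a projective bundle holds.

\begin{lemma}\label{change}
Let $A,A'$ be frames, with associated data $(Q,p,\chi,\mathcal V)$ and $(Q',p',\chi',\mathcal V')$. Let $s'_j$ be the $j$th Chern class associated with the Chern character $-e^{-\lambda}\ch\mathcal V'$, and set $s'_j=0$ for $j<0$. For every descendent $\Psi$ with $k$ markings and every $i\ge0$,
$$p'_\star\big(\Psi\,\lambda^i\cap[Q']\big)=p_\star\big(\Psi\,s'_{i-\chi'+1}\,\lambda^{\chi-1}\cap[Q]\big)\quad\text{in } CH_\star(\M\times X^k).$$
\end{lemma}

\begin{proof}
Let $\mathbb G_m$ act on $\widetilde Q=Q_{A\oplus A'}$, with weight one on $A$ and weight zero on $A'$. Denote its standard character by $\mathbf t$, and put $t=c_1(\mathbf t)$. The map $\widetilde Q\to\M$ is invariant. We apply virtual localization \cite{GP}, using the cotangent complex of $\widetilde Q$ as obstruction theory.

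The fixed scheme is the disjoint union of $Q$, of $Q'$, and of the products $Q_A(v_1)\times Q_{A'}(v_2)$. Here $v=v_1+v_2$, and both summands are positive multiples of $v$. Each of these schemes is a local complete intersection. Its induced obstruction theory therefore differs from its cotangent complex by a vector bundle, and its virtual class is the Euler class of that bundle.

On $Q$ and $Q'$ the bundle has rank zero. On a product, the summand $\O$ of \eqref{tangent} occurs twice in the tangent complex, but only once in the fixed part of the tangent complex of $\widetilde Q$. The bundle thus has $K$-class $\O$, and the products contribute nothing.

The normal bundles of $Q$ and $Q'$ are $\mathcal V'\otimes\mathbf t$ and $\mathcal V\otimes\mathbf t^{-1}$. The equivariant lift $\widetilde\lambda$ of $\lambda$ restricts to $\lambda+t$ on $Q$ and to $\lambda$ on $Q'$. Localizing $\Psi\,\widetilde\lambda^i(\widetilde\lambda-t)^{\chi-1}$ shows that
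$$p_\star\left(\frac{\Psi\,(\lambda+t)^i\lambda^{\chi-1}}{e(\mathcal V'\otimes\mathbf t)}\cap[Q]\right)+p'_\star\left(\frac{\Psi\,\lambda^i(\lambda-t)^{\chi-1}}{e(\mathcal V\otimes\mathbf t^{-1})}\cap[Q']\right)$$
is a polynomial in $t$. In particular its $t^{-1}$ coefficient is zero.

The second term contributes $-p'_\star(\Psi\lambda^i\cap[Q'])$ to this coefficient. For the first term, expand
$$e(\mathcal V'\otimes\mathbf t)^{-1}=\sum_{j\ge0}s'_j\,(\lambda+t)^{-\chi'-j}.$$
The coefficient of $t^{-1}$ in $(\lambda+t)^n$ is $1$ for $n=-1$ and $0$ otherwise. The formula follows.
\end{proof}

\subsection{The tautological group}\label{tautgroup}

\begin{definition}
For a descendent $\Psi$ with $k$ markings, set
$$\Psi\cap[\M]=p_\star\big(\Psi\,\lambda^{\chi-1}\cap[Q_A]\big)\ \in\ CH_\star(\M\times X^k).$$
\end{definition}

Lemma \ref{change} with $i=\chi'-1$ shows that this class does not depend on the frame. With $A=A'$, the lemma gives
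\begin{equation}\label{low}
p_\star(\Psi\,\lambda^i\cap[Q_A])=0\qquad\text{for } i<\chi-1.
\end{equation}
Two choices of $\lambda$ differ by a descendent, so the choice of $\lambda$ in the factor $\lambda^{\chi-1}$ is also irrelevant. If the frame is special, the classes $s_j$ of Lemma \ref{change} are descendents by Grothendieck--Riemann--Roch. In that case
\begin{equation}\label{push}
p_\star(\Psi\,\lambda^i\cap[Q_A])=(\Psi\,s_{i-\chi+1})\cap[\M].
\end{equation}

By Lemma \ref{framed}, the class $\Psi\cap[\M]$ restricts to $\Psi$ over $\M^s$. In particular $1\cap[\M]$ is the fundamental class. First Chern classes of determinant line bundles are descendents, and they act in the usual way by the projection formula.

We extend the notation to a product $\mathsf P=\M_1\times\cdots\times\M_h$ of moduli spaces satisfying \eqref{hyp}. Each factor in a monomial $\nch_I$ now refers to one of the $h$ families. We define $\nch_I\cap[\mathsf P]$ as an exterior product, and compose with classes in $R^\star(X^r\times X^k)$ as before.

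\begin{definition}
Write $v=\sum n_jv_j$, where the $n_j$ are positive integers and the Mukai vectors $v_j$ are positive multiples of $v$. Consider the finite map
\begin{equation}\label{sum}
\mathsf P=\prod_j\M_\sigma(v_j)\longrightarrow\M,\qquad (F_j)\longmapsto\bigoplus_j F_j^{\oplus n_j}.
\end{equation}
The \emph{tautological group} $R_\star(\M)$ is spanned by the pushforwards of the classes $\Psi\cap[\mathsf P]$, for all such maps and all descendents $\Psi$ without markings.
\end{definition}

We can now state the extension of \cite[Conjecture 1$^*$]{BFMS}. Put $\O_{\bD}=\O_\Delta-\O_{X\times\{x\}}$, where $x$ is a point of class $c_X$.

\begin{thmstar}
Let $\Psi$ be a descendent of codimension $d$ with $k$ markings, and suppose that $d+\ell>m+2k$. Choose a partition $\{1,\dots,\ell\}=\Omega\sqcup\Theta$, and choose one of the $k$ markings $s_t$ for each $t\in\Theta$. Then
$$\Big(\Psi\cdot\prod_{t\in\Omega}\nch_{i_t}(\overline\f_t)\cdot\prod_{t\in\Theta}\ch_{i_t}(\O_{\bD_{s_t,t}})\Big)\cap[\M]=0$$
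in $CH_\star(\M\times X^k\times X^\ell)$, for all $i_1,\dots,i_\ell\ge0$.
\end{thmstar}

\section{The product identities for \texorpdfstring{$\M=\M_\sigma(v)$}{M(v)}}\label{sec:proof}

Both theorems of the introduction will follow from the next proposition. Its second part replaces Markman's formula.

\begin{proposition}\label{key}
Assume \eqref{hyp}.
\begin{enumerate}[label=(\alph*)]
\item For every descendent $\Psi$ with $k$ markings, $\rho_\star(\Psi\cap[\M])$ lies in $R^\star(X^k)$.
\item There are finitely many classes $\gamma_I\in CH_\star(X^r\times\M)$, where $r$ is the length of $I$, such that every descendent $\Psi$ satisfies
\begin{equation}\label{diagonal}
\Delta_\star(\Psi\cap[\M])=\sum_I\big((\Psi\cdot\nch_I)\cap[\M]\big)*\gamma_I.
\end{equation}
Here $\Delta\colon\M\to\M\times\M$ is the diagonal, and $\nch_I$ is placed on new factors of $X$.
\item For every scheme $T$ of finite type, $CH_\star(\M\times T)$ is spanned by the classes supported on $(\M\setminus\M^s)\times T$ and the classes $(\nch_I\cap[\M])*\gamma$ with $\gamma\in CH_\star(X^r\times T)$.
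\end{enumerate}
\end{proposition}

\subsection{Moduli spaces of rank one}

Let $u$ be a Mukai vector of rank one with $u^2>0$. Let $\tau\in\Stab^\dagger(X)$ be $u$-generic, and put $Y=\M_\tau(u)$. On the stack of objects with vector $u$, twist the universal object by the inverse of its determinant at a fixed point $x\in X$. The resulting complex $\e$ has weight zero for scalar automorphisms. It descends to a universal family on $Y$.

\begin{lemma}\label{rankone}
The class $\rho_\star\big(\ch_{i_1}(\e_1)\cdots\ch_{i_k}(\e_k)\big)$ is independent of $\tau$ and lies in $R^\star(X^k)$.
\end{lemma}

\begin{proof}
In the Gieseker chamber, $Y$ is a Hilbert scheme and $\e$ is the universal ideal sheaf twisted by a line bundle from $X$. There the class lies in $R^\star(X^k)$ by the recursion of \cite{EGL}, as shown in \cite[Proposition 2.6]{V1}. A path to this chamber crosses finitely many walls. So it suffices to compare generic stability conditions $\tau_\pm$ on the two sides of a point $\tau_0$ of a wall.

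We use Halpern-Leistner's non-abelian localization theorem \cite{HL3} in the following form. Let $\mathfrak X$ be a quasi-smooth derived stack of finite type with affine diagonal. Suppose that it has a $\Theta$-stratification whose semistable locus and centers have proper good moduli spaces. Then, for a perfect complex $B$ on $\mathfrak X\times X^k$, the complex $R\rho_\star B$ is perfect, and
\begin{equation}\label{nal}
[R\rho_\star B]=[R\rho_\star(B|_{\mathfrak X^{ss}})]+\sum_{\mathfrak Z}\big[R\rho_\star\big(B|_{\mathfrak Z}\otimes e(N_{\mathfrak Z})^{-1}\big)\big]\quad\text{in } K_0(X^k).
\end{equation}
The sum runs over the centers of the unstable strata. Each $e(N_{\mathfrak Z})^{-1}$ is a direct sum of perfect complexes, and only finitely many summands contribute.

Take $\mathfrak X=\fM_{\tau_0}(u)^{\rm red}$. Harder--Narasimhan filtrations for $\tau_\pm$ give two $\Theta$-stratifications of it \cite{HL1,HL2}. Their semistable loci are the smooth $\mathbb G_m$-gerbes over $Y_\pm=\M_{\tau_\pm}(u)$. An unstable center $\mathfrak Z$ is the zero locus of $\mu$ in a product of at least two derived stacks of $\tau_\pm$-semistable objects $E_j$.

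Consider the function $\nu=\mu(E_1)$ on $\mathfrak Z$. The total trace and the trace on the first summand define a surjection
$$\textstyle\bigoplus_j\Ext^2(E_j,E_j)\to\mathbb C^2.$$
So the zero locus $\iota\colon\mathfrak Z'\to\mathfrak Z$ of $\nu$ is again quasi-smooth. It has the same classical truncation as $\mathfrak Z$, and hence its perfect complexes have bounded coherent pushforward.

View $\nu$ as a map to $\operatorname{Spec}\mathbb C[\epsilon]$, with $\epsilon$ in degree $-1$. The triangle $\mathbb C[1]\to\mathbb C[\epsilon]\to\mathbb C$ pulls back to
$$\iota_\star\O_{\mathfrak Z'}[1]\longrightarrow\O_{\mathfrak Z}\longrightarrow\iota_\star\O_{\mathfrak Z'}.$$
The two outer terms cancel in $K$-theory. Every unstable term of \eqref{nal} is therefore zero, and the semistable terms for $\tau_+$ and $\tau_-$ agree.

Using Adams operations, choose a rational combination $B$ of tensor products of Schur functors of the $\e_s$ and of $\RHom_\pi(\e,\e)$ such that
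$$\ch(B)\cdot\operatorname{td}(Y_\pm)=\ch_{i_1}(\e_1)\cdots\ch_{i_k}(\e_k)$$
on both $Y_\pm\times X^k$. Grothendieck--Riemann--Roch now finishes the proof.
\end{proof}

We also need Markman's formula \cite{M,MZ}. The diagonal of $Y$ is the Chern class of degree $\dim Y$ of the complex $-\RHom_\pi(\e,\e')$ on $Y\times Y$, where $\e,\e'$ are the two universal families. Expand this class by Grothendieck--Riemann--Roch and let it act as a correspondence. We find that, for any $T$,
\begin{equation}\label{markman}
CH_\star(Y\times T)\ \text{ is spanned by the classes }\ \big(\ch_{i_1}(\e_1)\cdots\ch_{i_r}(\e_r)\big)*\gamma,
\end{equation}
where $\gamma\in CH_\star(X^r\times T)$.

\subsection{The choice of a wall}

Shifts, line bundle twists and the spherical twist at $\O_X$ preserve $\Stab^\dagger(X)$ \cite{Br,Ha}. Their kernels have Chern characters in $R^\star(X^2)$. They therefore preserve descendents, frames, and the assertions of Proposition \ref{key}. After applying them, we may assume that $v$ has negative rank $r_0$.

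\begin{lemma}\label{wall}
There are a Mukai vector $u$ of rank one and a stability condition $\sigma_0=(Z_0,\mathcal P_0)$ in the chamber of $\sigma$ with the following properties, where $w=u-v$.
\begin{enumerate}[label=(\roman*)]
\item We have $u^2>0$ and $\langle v,w\rangle>0$, and $Z_0(w)/Z_0(v)$ is real and greater than one.
\item There is a special $\sigma_0$-stable object with Mukai vector $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an ample class $H$ on $X$. The vectors $v$, $(0,H,0)$ and $(0,0,1)$ are independent. After moving $\sigma$ in its chamber, we can therefore find
$$u_\infty=\pm(0,H,\theta),\qquad \theta\in\mathbb R\setminus\mathbb Q,$$
such that $Z(u_\infty)/Z(v)$ is real. This ratio is nonzero because $u_\infty^2>0$, and we choose the sign to make it positive.

The real plane $\Pi$ spanned by $v$ and $u_\infty$ meets $\ker Z$, so it is hyperbolic. The real linear form $Z/Z(v)$ on $\Pi$ has negative definite kernel. It is thus given by pairing with a vector $z$ of positive square. Both $v$ and $u_\infty$ pair positively with $z$, so $\langle v,u_\infty\rangle>0$. Since $\theta$ is irrational, the only rational vectors of $\Pi$ are the multiples of $v$.

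Choose Mukai vectors $u_n$ of rank one at bounded distance from $nu_\infty$. Adjust their last coordinates so that the last coordinate of $w_n=u_n-v$ is congruent to $1$ modulo its rank $1-r_0$. Then $w_n$ is primitive. For large $n$, the numbers $u_n^2$, $w_n^2$ and $\langle v,w_n\rangle$ are positive.

Let $\mathcal H_n$ be the saturated lattice spanned by $v$ and $w_n$. The planes $\mathcal H_n\otimes\mathbb R$ converge to $\Pi$. So there are stability conditions $\sigma_n\to\sigma$ whose central charges $Z_n$ map $\mathcal H_n$ to a line. We take them generic subject to this condition. Property (i) holds for large $n$.

By \cite[Theorem 5.7]{BM2}, there are $\sigma_n$-stable objects with vector $w_n$ unless $\mathcal H_n$ contains a class $e_n$ of one of two kinds:
\begin{itemize}
\item $e_n^2=0$ and $\langle e_n,w_n\rangle=1$;
\item $e_n^2=-2$, \ $Z_n(e_n)/Z_n(v)>0$, \ and $\langle e_n,w_n\rangle<0$.
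\end{itemize}
Suppose that this happens for infinitely many $n$. In the first case, $\langle e_n,w_n/n\rangle\to0$ forces the isotropic vectors $e_n$ to tend to zero, which is impossible. In the second case, $e_n$ is orthogonal to a point of a segment in $\mathcal H_n\otimes\mathbb R$ that converges to $[z,u_\infty]$. This limit is a compact set of positive vectors, so the $e_n$ are bounded. A constant subsequence gives a lattice vector of square $-2$ in $\Pi$, which is also impossible.

So for large $n$, the $\sigma_n$-stable objects with vector $w_n$ form a nonempty open subset of a smooth projective moduli space $\M'$, of dimension $2d$ say. It remains to see that special objects are Zariski dense in $\M'$. By \cite{SYZ}, following \cite{OG1}, there is an irreducible subvariety of $\M'\times X^{[d]}$ that dominates both factors, and along which $c_2(E)-[\xi]$ is a multiple of $c_X$. Points of class $c_X$ are Zariski dense in $X$ \cite{V3}, and the density follows.
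\end{proof}

\subsection{The embedding of the framed moduli space}\label{embedding}

Fix $u$, $w$ and $\sigma_0$ as in Lemma \ref{wall}, and take subobjects in $\mathcal P_0(\phi)$. Let $\tau$ be a $u$-generic stability condition close to $\sigma_0$, for which $v$ has smaller phase than $w$. Then $Y=\M_\tau(u)$ parametrizes the objects of $\mathcal P_0(\phi)$ with vector $u$ whose nonzero proper subobjects all have smaller $\tau$-phase.

Let $W$ be the smooth moduli space of $\sigma_0$-stable objects with vector $w$. An object $G\in W$ is simple in $\mathcal P_0(\phi)$, and $|Z_0(w)|>|Z_0(v)|$. Hence
$$\Hom(G,F)=\Hom(F,G)=0\qquad\text{for all } F\in\fM.$$
So $G[-1]$ is a frame of rank $\chi=\langle v,w\rangle$. A map $s\colon G[-1]\to F$ is the same as an extension
$$0\to F\to E\to G\to0.$$

The map $s$ factors through $F'\subset F$ exactly when $E$ has a subobject that maps onto $G$ with kernel $F'$. If $F'\ne F$, such a subobject destabilizes $E$ for $\tau$. If no such proper $F'$ exists, then every proper subobject of $E$ lies in $F$. Its vector is then proportional to $v$, and $E$ is $\tau$-stable. Thus $(F,s)$ lies in $Q_{G[-1]}$ if and only if $E\in Y$.

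Now fix a special $G\in W$ and put $Q=Q_{G[-1]}$. By the previous paragraph, $Q$ represents families of objects $E\in Y$ with a fiberwise nonzero map $E\to G$. Stability gives $\Hom(G,E)=0$. So $U=\RHom_\pi(\e,G)$ is represented by a complex of vector bundles $U_0\to U_1$ on $Y$.

It follows that $Q$ is the zero scheme of the induced section of $U_1(1)$ on the bundle of lines $\mathbb P(U_0)$. Its expected dimension is
$$u^2+1-\langle u,w\rangle=m+\chi-1.$$
By Lemma \ref{framed}, the section is regular. Write $i\colon Q\to Y$ for the projection and $\xi=c_1(\O(1))$. We obtain
\begin{equation}\label{porteous}
i_\star(\xi^n\cap[Q])=c_{\langle u,w\rangle+1+n}(-U),\qquad \ch(\f)=e^{-\xi}\,i^\star\ch(\e)-\ch(G).
\end{equation}
The normalization of $\e$ also gives $\xi=-c_1(\f|_{Q\times\{x\}})$. Consequently
\begin{equation}\label{restrict}
\text{each $i^\star\ch_n(\e)$ is a polynomial in $\lambda$ with descendent coefficients.}
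\end{equation}

Next we let $G$ vary. Let $\overline\Q$ be the space of pairs $(E,F)$, where $E\in Y$ and $F\subset E$ has vector $v$. It is proper over $Y$. Let $\Q\subset\overline\Q$ be the open subspace where $E/F$ is stable.

At a point of $\Q$, the object $F$ is the unique maximal subobject of $E$, and $\Hom(F,E/F)=0$. The fiber of $\overline\Q$ over $E$ is therefore a single reduced point. Hence the projection $j\colon\Q\to Y$ is a locally closed embedding.

\'Etale locally on $W$, the space $\Q$ is open in a vector bundle over $\fM\times W$. So it is a local complete intersection, it is flat over $W$, and its fiber over $G$ is $Q$. The map $q\colon\Q\to\M$ is smooth over $\M^s$. In particular $i$ and $j$ are regular embeddings.

The normal bundle of $i$ has $K$-class $\O-U(1)$. By \eqref{porteous} and Serre duality, this equals $\mathcal V^\vee+(w^2+1)\O$. Subtracting the tangent space of $W$, we find that the normal bundle $N$ of $j$ satisfies
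$$N|_Q=\mathcal V^\vee-\O\quad\text{in } K_0(Q).$$
Thus $e(N)|_Q=c_{\chi-1}(\mathcal V^\vee)$. This is a polynomial in $\lambda$ with descendent coefficients and leading term $(-1)^{\chi-1}\chi\,\lambda^{\chi-1}$. By \eqref{low},
\begin{equation}\label{euler}
p_\star\big(\Psi\,e(N)\cap[Q]\big)=(-1)^{\chi-1}\chi\cdot\big(\Psi\cap[\M]\big).
\end{equation}

\subsection{Proof of Proposition \ref{key}}

By \eqref{porteous}, the class $i_\star(\Psi\lambda^{\chi-1}\cap[Q])$ is a sum of monomials in $\ch(\e)$ composed with classes in $R^\star(X^r\times X^k)$. Here we use that $G$ is special. Part (a) now follows from Lemma \ref{rankone}.

For the other parts, take a class $\zeta\in CH_\star(\Q\times T)$. Let $\zeta|_Q$ be its Gysin restriction to the fiber $Q\times T$. Let $\overline\zeta$ be the closure in $Y\times T$ of a cycle representing $\zeta$. The self-intersection formula for $j$ gives
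$$i^!\,\overline\zeta=e(N)\cap\zeta|_Q.$$
Expand $\overline\zeta$ by \eqref{markman} and use \eqref{restrict}. This gives a finite expression
\begin{equation}\label{expand}
e(N)\cap\zeta|_Q=\sum_{I,n}\big(\nch_I\,\lambda^n\cap[Q]\big)*\gamma_{I,n},\qquad\gamma_{I,n}\in CH_\star(X^r\times T).
\end{equation}

To prove (b), take $T=\M$ and let $\zeta$ be the graph of $q$. By flatness, $\zeta|_Q$ is the graph of $p$. Multiply \eqref{expand} by $\Psi$ and push forward along $p$. By \eqref{euler} and \eqref{push},
$$(-1)^{\chi-1}\chi\cdot\Delta_\star(\Psi\cap[\M])=\sum_{I,n}\big((\Psi\,\nch_I\,s_{n-\chi+1})\cap[\M]\big)*\gamma_{I,n}.$$
Write each descendent $s_{n-\chi+1}$ as a sum of terms $\nch_J*\beta$, and absorb the classes $\beta$ into the $\gamma_{I,n}$. This is \eqref{diagonal}.

To prove (c), let $\alpha\in CH_\star(\M\times T)$. Let $\zeta$ be any extension of $q^\star(\alpha|_{\M^s\times T})$, and push \eqref{expand} forward along $p$. Over $\M^s\times T$, the left side becomes $(-1)^{\chi-1}\chi\,\alpha$. By \eqref{push}, the right side becomes a sum of classes $(\nch_I\cap[\M])*\gamma$. \qed

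\subsection{Proof of Theorems \ref{thm1} and 1\texorpdfstring{$^*$}{*}}

\subsubsection{The special cycle}

Take $\Psi=1$ in \eqref{diagonal} and restrict to $\M^s\times\M$. This shows that the graph of the inclusion $\M^s\to\M$ has class $\sum_I\nch_I*\gamma_I$.

Every point of $\M$ is represented by a member of a family over a smooth curve whose general member is stable. Pull the identity back to the stable part of such a curve and specialize. Since Chern characters are constant on S-equivalence classes, we get
$$[F]=\sum_I\nch_I(F)*\gamma_I\quad\text{in } CH_\star(\M)$$
for every semistable $F$. If $F$ is special, only the empty sequence contributes. So all special objects have class $c_\M=\gamma_\varnothing$.

Special objects exist for primitive vectors \cite{SYZ}, and hence in general by taking direct sums. It also follows that the maps \eqref{sum} preserve the special classes.

By taking exterior products, parts (a) and (b) of Proposition \ref{key} extend to any product $\mathsf P$ of moduli spaces satisfying \eqref{hyp}. In this case $\gamma_\varnothing$ is the product of the special classes.

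\subsubsection{The bound on weights}

\begin{lemma}\label{bound}
For every descendent $\Psi$, the components of $\Psi\cap[\mathsf P]$ of weight greater than $\dim\mathsf P$ vanish.
\end{lemma}

\begin{proof}
We may assume that $\Psi$ has pure codimension $e$ and is fixed by a projector $\varpi_{a_1}\otimes\cdots\otimes\varpi_{a_k}$ with $e-\sum a_s>\dim\mathsf P$. Push \eqref{diagonal} forward to the second copy of $\mathsf P$:
$$\Psi\cap[\mathsf P]=\sum_I\rho_\star\big((\Psi\cdot\nch_I)\cap[\mathsf P]\big)*\gamma_I.$$
By \eqref{positive}, all weights of $(\Psi\cdot\nch_I)\cap[\mathsf P]$ exceed $\dim\mathsf P$. Its pushforward under $\rho$ therefore has only positive weights. But this pushforward lies in $R^\star(X^{k+r})$ by Proposition \ref{key}(a). It vanishes by \eqref{weightzero}.
\end{proof}

Consider the class in Theorem 1$^*$. Its codimension is $d+\sum i_t$. The analogue of \eqref{positive} holds for $\ch_i(\O_{\bD_{s,t}})$ in the $t$th factor. Indeed, this class is zero for $i<2$, and $\bD_{s,t}$ pushes forward to zero along that factor.

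The first $k$ factors of $X$ contribute at most $2k$ to the sum of the projector indices. So every weight of the class is at least $d+\ell-2k>m$. Lemma \ref{bound} proves Theorem 1$^*$. The case $k=0$ is Theorem \ref{thm1}(i).

\subsubsection{Products of diagonals}

The class \eqref{defprod} is obtained by applying the operator $\alpha\mapsto\Delta_\star\alpha-\alpha\times c$ to the zeroth factor $\ell$ times. Subtracting $\alpha\times c$ removes the term $I=\varnothing$ from \eqref{diagonal}. Iterating, we obtain
\begin{multline}\label{iterate}
(\Psi\cap[\mathsf P])\cdot\bD_{01}\cdots\bD_{0\ell}\\
=\sum_{I_1,\dots,I_\ell\ne\varnothing}\big((\Psi\,\nch_{I_1}\cdots\nch_{I_\ell})\cap[\mathsf P]\big)*(\gamma_{I_1}\times\cdots\times\gamma_{I_\ell}).
\end{multline}

Suppose that $\Psi$ has no markings and has codimension $\dim\mathsf P-k$. Then each descendent class on the right has weights at least $\dim\mathsf P-k+\ell$. For $\ell>k$ it vanishes by Lemma \ref{bound}.

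The expression \eqref{defprod} depends only on the Chow class of $c$. It commutes with pushforward by proper maps that preserve this class. Pushing forward along \eqref{sum} proves Theorem \ref{thm1}(ii). \qed

\section{The Chow filtration}\label{sec:filt}

\subsection{Proof of Theorem \ref{thm2}}

We first claim that, under \eqref{hyp}, the group $CH_\star(\M\times T)$ is spanned by the pushforwards along the maps \eqref{sum} of classes
$$(\nch_I\cap[\mathsf P])*\gamma,\qquad\gamma\in CH_\star(X^r\times T).$$
By Proposition \ref{key}(c), it is enough to treat classes supported over $\M\setminus\M^s$. This locus is covered by the finite maps from the products $\M_\sigma(v_1)\times\M_\sigma(v_2)$. The claim follows by induction on the divisibility of $v$, applied to one factor at a time.

Now let $\mathsf P'$ be any product of moduli spaces satisfying \eqref{hyp}. Apply the claim to each factor. We find that $CH_k(\mathsf P')$ is spanned by pushforwards of $k$-dimensional classes
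$$\alpha=(\Psi\cap[\mathsf P])*\beta,\qquad\Psi=(\varpi_{a_1}\otimes\cdots\otimes\varpi_{a_r})\,\nch_I,\qquad\beta\in CH^b(X^r).$$
The maps $\mathsf P\to\mathsf P'$ are finite and preserve the special classes.

By \eqref{positive} we may assume that $a_s<i_s$ for all $s$. So the weight $\omega=\sum(i_s-a_s)$ of $\Psi$ is at least $r$. We may also replace $\beta$ by its image under $\bigotimes_s\varpi_{2-a_s}$. It is then an exterior product of copies of $[X]$, copies of $c_X$, and a class on the factors with $a_s=1$. If it is nonzero, this gives $b\le\sum(2-a_s)+r$. Hence
$$\dim\mathsf P-k=\sum i_s+b-2r\le\omega+r\le2\omega.$$
If $2\ell>\dim\mathsf P'+k$, it follows that $\omega+\ell>\dim\mathsf P$. Formula \eqref{iterate} and Lemma \ref{bound} then give $\alpha\cdot\bD_{01}\cdots\bD_{0\ell}=0$. This proves the assertion of Theorem \ref{thm2} for $\mathsf P'$.

Finally, let $\sigma$ and $v$ be arbitrary, and let $V$ be an irreducible component of $\M_\sigma(v)$. Only finitely many numerical types of polystable objects occur. So a dense subset of $V$ consists of objects $\bigoplus F_j^{\oplus n_j}$, with $F_j$ stable of fixed Mukai vector $v_j$.

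Choose $\sigma'$ close to $\sigma$ and generic for all the $v_j$. For these vectors, $\sigma$-stability implies $\sigma'$-stability, and $\sigma'$-semistability implies $\sigma$-semistability. Since stable objects exist, each $v_j$ satisfies \eqref{hyp} or has square $-2$ \cite[Theorem 2.15]{BM2}. In the second case the moduli space is a single special object \cite{SYZ}.

The direct sum morphism
$$f\colon\mathsf P'=\prod_j\M_{\sigma'}(v_j)\longrightarrow\M_\sigma(v)$$
has closed irreducible image containing a dense subset of $V$. So its image is $V$. It is quasi-finite on the dense open set where all summands are $\sigma$-stable, so $\dim\mathsf P'=\dim V$.

Let $c$ be the image of a tuple of special objects. The map $f_\star\colon CH_k(\mathsf P')\to CH_k(V)$ is surjective and commutes with \eqref{defprod}. The theorem follows. \qed

\subsection{The length of the filtration}

Assume \eqref{hyp}. Following \cite{BFMS}, let $\mathsf S_i\subset CH_{m-d}(\M)$ be the subgroup of classes $\alpha$ with
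$$\alpha\cdot\bD_{01}\cdots\bD_{0,\,m-d+i+1}=0.$$
By \eqref{defprod}, this also makes sense when $\M$ is singular. The two theorems give

\begin{corollary}
We have $R_{m-d}(\M)\subset\mathsf S_0$ and $\mathsf S_{\lfloor d/2\rfloor}=CH_{m-d}(\M)$.
\end{corollary}

We end by showing that neither range can be enlarged.

\begin{lemma}
Let $0\le k\le m$. There is a class $\alpha\in R_k(\M)$ for which \eqref{defprod} is nonzero with $\ell=k$. If $v$ is primitive, there is a class $\alpha\in CH_k(\M)$ for which it is nonzero with $\ell=\lfloor(m+k)/2\rfloor$.
\end{lemma}

\begin{proof}
Let $h$ be an ample determinant class on $\M$, and take $\alpha=h^{m-k}\cap[\M]$. Intersect $\alpha\cdot\bD_{01}\cdots\bD_{0k}$ with $h$ on each of the last $k$ factors. The result has degree $\deg h^m>0$. This proves the first assertion.

Now let $v$ be primitive, and suppose first that $k=m-2j$. The case $j=0$ has just been treated. For $j>0$ and $x\in X^j$, put
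$$\alpha_x=\prod_{s=1}^j\nch_2(\overline\f)|_{\M\times\{x_s\}}\ \in\ CH_k(\M).$$
Suppose that $\alpha_x\cdot\bD_{01}\cdots\bD_{0,k+j}=0$ for all $x$. Pair $k$ of the last factors with $h$, and the other $j$ with $\nch_2(\overline\f)$. We find that
$$\Xi=\rho_\star\big(h^k\cdot\nch_2(\overline\f_1)\cdots\nch_2(\overline\f_{2j})\big)\ \in\ CH^{2j}(X^j\times X^j)$$
restricts to zero on every fiber $\{x\}\times X^j$.

By the Bloch--Srinivas argument \cite{BS}, $\Xi$ is then supported over a divisor in the first factor. It therefore pairs to zero with $\eta^{\boxtimes j}\boxtimes\overline\eta^{\boxtimes j}$, where $\eta$ spans $H^{2,0}(X)$. On the other hand, $\nch_2(\overline\f)$ carries $\eta$ to Mukai's symplectic form $\eta_\M$. So the pairing equals
$$\int_\M h^k\,(\eta_\M\overline\eta_\M)^j\ne0,$$
a contradiction. For the odd dimension $m-2j-1$, the same argument applies to $h\cdot\alpha_x$ with one diagonal fewer.
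\end{proof}

\begin{thebibliography}{AHLH}

\bibitem[AHLH]{AHLH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[BFMS]{BFMS} I. Barros, L. Flapan, A. Marian, R. Silversmith, \emph{On product identities and the Chow rings of holomorphic symplectic varieties}, arXiv:1912.13419.

\bibitem[BM1]{BM1} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).

\bibitem[BM2]{BM2} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[BV]{BV} A. Beauville, C. Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. 13 (2004).

\bibitem[BS]{BS} S. Bloch, V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

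\bibitem[Br]{Br} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[B\"u]{Bu} T.-H. B\"ulles, \emph{Motives of moduli spaces on K3 surfaces and of special cubic fourfolds}, Manuscripta Math. 161 (2020).

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).

\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[HL1]{HL1} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[HL2]{HL2} D. Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[HL3]{HL3} D. Halpern-Leistner, \emph{A categorical perspective on non-abelian localization}, arXiv:2509.24009.

\bibitem[Ha]{Ha} H. Hartmann, \emph{Cusps of the K\"ahler moduli space and stability conditions on K3 surfaces}, Math. Ann. 354 (2012).

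\bibitem[J]{J} D. Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.

\bibitem[KLS]{KLS} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

\bibitem[LZ]{LZ} Z. Li, R. Zhang, \emph{Beauville--Voisin filtrations on zero cycles of moduli space of stable sheaves on K3 surfaces}, arXiv:2201.00493.

\bibitem[MZ]{MZ} A. Marian, X. Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem[M]{M} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002).

\bibitem[MPT]{MPT} D. Maulik, R. Pandharipande, R. P. Thomas, \emph{Curves on K3 surfaces and modular forms}, J. Topol. 3 (2010).

\bibitem[MYY]{MYY} H. Minamide, S. Yanagida, K. Yoshioka, \emph{The wall-crossing behavior for Bridgeland's stability conditions on abelian and K3 surfaces}, J. Reine Angew. Math. 735 (2018).

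\bibitem[Mo]{Mo} T. Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.

\bibitem[N]{N} H. Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. 145 (1997).

\bibitem[NOY]{NOY} A. Negu\c{t}, G. Oberdieck, Q. Yin, \emph{Motivic decompositions for the Hilbert scheme of points of a K3 surface}, arXiv:1912.09320.

\bibitem[Ob]{Ob} G. Oberdieck, \emph{Universality of descendent integrals over moduli spaces of stable sheaves on K3 surfaces}, SIGMA 18 (2022), 076.

\bibitem[OG1]{OG1} K. O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. 100 (2013).

\bibitem[OG2]{OG2} K. O'Grady, \emph{Computations with modified diagonals}, Rend. Lincei Mat. Appl. 25 (2014).

\bibitem[STV]{STV} T. Sch\"urg, B. To\"en, G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).

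\bibitem[SYZ]{SYZ} J. Shen, Q. Yin, X. Zhao, \emph{Derived categories of K3 surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties}, Compos. Math. 156 (2020).

\bibitem[T]{T} Y. Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).

\bibitem[Vi]{Vi} C. Vial, \emph{On the birational motive of hyper-K\"ahler varieties}, J. Math. Pures Appl. 163 (2022).

\bibitem[V1]{V1} C. Voisin, \emph{On the Chow ring of certain algebraic hyper-K\"ahler manifolds}, Pure Appl. Math. Q. 4 (2008).

\bibitem[V2]{V2} C. Voisin, \emph{Some new results on modified diagonals}, Geom. Topol. 19 (2015).

\bibitem[V3]{V3} C. Voisin, \emph{Rational equivalence of 0-cycles on K3 surfaces and conjectures of Huybrechts and O'Grady}, in Recent advances in algebraic geometry, Cambridge Univ. Press, 2015.

\end{thebibliography}

\end{document}
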